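\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[scale=.8]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jet}{\mathrm{j}}
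\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\title[Characterization of L\'evy processes on manifolds]{A short proof of the
characterization of L\'evy processes on manifolds with a connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mijatovi\'c and Mramor proved that L\'evy processes on a manifold with a
geodesically complete connection are characterized by their generators: every
Markov process with such a generator is, on a strong Markov extension of its
probability space, the projection of a horizontal L\'evy process. We give a short
proof in the same generality. An elementary estimate for one step of a geodesic
random walk shows that the generator determines the law. The driving L\'evy
process is then sampled from its conditional law given the projected path. The
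proof needs no stochastic horizontal lift, anti-development or representation
theorem for jump measures, and the Markov property becomes part of the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

A L\'evy process on $\RR^d$, or on a Lie group~\cite{Hun56}, can be described
either by its increments or by its generator. On a general manifold increments are
unavailable, and one instead rolls the manifold along a Euclidean L\'evy process
$Y$. This amounts to solving a Marcus stochastic differential equation (SDE) on a
bundle of frames and projecting the solution $U$ to the manifold. Applebaum and
Estrade~\cite{AE00} did so for isotropic $Y$ on a Riemannian manifold. Mijatovi\'c
and Mramor~\cite{MM20} treated any geodesically complete connection, with $Y$
invariant under the holonomy group.

The main theorem of~\cite{MM20} is the converse: every Markov process $X$ with the
resulting generator arises in this way. Its proof recovers $Y$ from the path of
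$X$. The jumps of $X$ are marked with geodesics and completed to a Poisson random
measure, by adapting the representation theory of \c{C}inlar and
Jacod~\cite{CJ81}. A horizontal lift and an anti-development are then built in
charts, extending~\cite{PE92} (see~\cite{Oka21} for later work on Riemannian
manifolds). Finally, the characteristics of the anti-development are identified,
and it is continued beyond the explosion time.

We replace these constructions by two steps.
\textbf{(I)}~The generator determines the law (Proposition~\ref{prop:unique}
below). Thus $X$ has the law of the projection of a solution $U$ built on some
other probability space.
\textbf{(II)}~We sample $(U,Y)$ from its conditional law given that this projection
equals $X$. The Markov property shows that $Y$ is a L\'evy process in the enlarged
filtration. The choice between geodesics, the jumps of $Y$ that do not move $X$,
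and the values of $Y$ after explosion are all supplied by this one conditional law.

For~(I) we need approximate solutions of the backward equation, although the
generator may be degenerate. We obtain them from a geodesic random walk. The key
point is that one suitably truncated step of duration $h$ increases a $C^4$ norm by
a factor of at most $1+Ch$. If the norm comes from an inner product on the
derivatives, this follows from the chain rule, the Cauchy--Schwarz inequality and
Dynkin's formula on $\RR^d$ (Lemma~\ref{lem:step}).

The methods have classical sources. Deducing uniqueness from the backward equation
is the approach of Stroock and Varadhan~\cite{SV79}, and the use of a stable and
consistent discrete scheme goes back to Trotter~\cite{Tro58}. For geodesic random
walks see~\cite{Jor75,MMRS20}. For schemes with L\'evy increments see~\cite{GH17},
where uniqueness is a hypothesis for convergence. Lemma~\ref{lem:step} is a
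one-step analogue of the usual moment bounds for derivatives of stochastic
flows~\cite{Kun19}, and Lemma~\ref{lem:proj} adapts the uniform cover argument for
non-explosion~\cite{Elw82}. Step~(II) is the gluing of Yamada and
Watanabe~\cite{YW71}; see also~\cite{Kur14}. Closest in spirit is
Kurtz~\cite{Kur11}, who obtains the noise of an SDE from a martingale problem
without constructing it. He relies on a Markov mapping theorem, which we do not
need. We use no result of~\cite{MM20}, and we do not reprove its separate theorem
on horizontal lifts of general semimartingales.

Section~\ref{sec:results} gives the setting and the results, and
Section~\ref{sec:examples} illustrates them. Section~\ref{sec:proofs} contains the
proofs. Appendix~\ref{app} describes the $C^4$ norm.

\section{Characterization of L\'evy processes on manifolds with a connection}
\label{sec:results}

As in~\cite{MM20}, $M$ is a connected smooth $d$-dimensional manifold without
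boundary, carrying a geodesically complete linear connection with exponential map
$\Exp\colon TM\to M$. We fix a holonomy bundle $\pi\colon P\to M$ with holonomy
group $G\subseteq\GL(d)$. We also fix a L\'evy process $Z$ on $\RR^d$, with
generating triplet $(a,\nu,b)$, such that $gZ$ has the law of $Z$ for all $g\in G$.

A \emph{path} in $M$ or $P$ is c\`adl\`ag before its lifetime and equal to an
isolated cemetery point $\partial$ from then on. Functions on $M$ or $P$ are set to
$0$ at $\partial$. The filtrations in our hypotheses are right-continuous, and
repeated upper and lower indices are summed.

\subsection{The Marcus SDE on the holonomy bundle}

A frame $v\in P$ is a linear isomorphism $\RR^d\to T_{\pi(v)}M$. The fundamental
horizontal vector fields $H_x=x^iH_i$, $x\in\RR^d$, are complete vector fields on
$P$. For $g\in G$, the map $v\mapsto vg$ carries $H_x$ to $H_{g^{-1}x}$, and the
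time-one flow of $H_x$ satisfies
\begin{equation}\label{eq:exp}
\pi(\exp(H_x)v)=\Exp(vx);
\end{equation}
see~\cite[Chs.~II and~III]{KN63}. Cover $M$ by open sets $O_1,O_2,\dots$ carrying
smooth sections $q_1,q_2,\dots$ of $P$. Let $\ell(p)$ be the first index $\ell$ with
$p\in O_\ell$. Then $q(p):=q_{\ell(p)}(p)$ is a Borel section, and we put
$q(\partial)=\pi(\partial)=\partial$. The local sections also show that every
compact subset of $M$ is the projection of a compact set of frames.

An adapted process $U$ in $P$ with lifetime $\tau$ solves the Marcus SDE
\begin{equation}\label{eq:sde}
\dd U_t=H_i(U_{t-})\diamond\dd Y^i_t
\end{equation}
if, for all $F\in C^\infty(P)$ and $t<\tau$,
\[
F(U_t)=F(U_0)+\int_0^tH_iF(U_{s-})\circ\dd Y^i_s
+\sum_{0<s\le t}\bigl(F(\exp(H_{\Delta Y_s})U_{s-})-F(U_{s-})
-H_{\Delta Y_s}F(U_{s-})\bigr),
\]
where $\circ$ denotes the Stratonovich integral. We use only the basic theory of
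this equation~\cite{KPP95,Coh96}. Let $Y$ be an $(\mathcal F_t)$-L\'evy process with
the law of $Z$, and let $U_0$ be $\mathcal F_0$-measurable.
\begin{enumerate}
\item[(S1)] There is a pathwise unique maximal solution $U$, called a
\emph{horizontal L\'evy process}. Its lifetime $\tau$ is predictable, and if
$\tau<\infty$ then $U$ leaves every compact subset of $P$ before $\tau$.
\item[(S2)] The law $\bR_v$ of $(U,Y)$ with $U_0=v$ is a Borel function of $v$ alone.
For a finite stopping time $T$, the conditional law of
$(U_{T+\cdot},Y_{T+\cdot}-Y_T)$ given $\mathcal F_T$ is $\bR_{U_T}$. Here
$\bR_\partial$ is the law of $(\partial,Z)$.
\end{enumerate}
We write $\bR_v[\,\cdot\,]$ for expectation under $\bR_v$. If $(U,Y)$
solves~\eqref{eq:sde}, then so does $(Ug,g^{-1}Y)$, by the transformation rule for
$H_x$. Hence, by uniqueness and the invariance of $Z$,
\begin{equation}\label{eq:equiv}
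(Ug,g^{-1}Y)\text{ has law }\bR_{vg}\text{ under }\bR_v,\qquad g\in G.
\end{equation}

\subsection{Generators}

For $f\in C_c^\infty(M)$ and $v\in P$ with $\pi(v)=p$, the operator
of~\cite{MM20} is
\begin{align*}
\sL f(p)={}&H_b(f\circ\pi)(v)+\tfrac12a^{ij}H_iH_j(f\circ\pi)(v)\\
&+\int\bigl(f(\Exp(vx))-f(p)-\ind_{\{|x|<1\}}H_x(f\circ\pi)(v)\bigr)\nu(\dd x).
\end{align*}
The generator of $Z$ acts on bounded smooth functions on $\RR^d$ by
\[
\sA\varphi(z)=b^i\partial_i\varphi(z)+\tfrac12a^{ij}\partial_i\partial_j\varphi(z)
+\int\bigl(\varphi(z+x)-\varphi(z)-\ind_{\{|x|<1\}}x^i\partial_i\varphi(z)\bigr)
\nu(\dd x).
\]
By~\eqref{eq:exp}, the $k$th derivative of $s\mapsto f(\Exp(svx))$ at $0$ is
$H_x^k(f\circ\pi)(v)$. As $a$ is symmetric, this gives
\begin{equation}\label{eq:L}
\sL f(p)=\sA(f\circ\Exp\circ\,v)(0).
\end{equation}
The invariance of $Z$ gives $\sA(\varphi\circ g)(0)=\sA\varphi(0)$ for $g\in G$,
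first for compactly supported $\varphi$ and then in general by dominated
convergence. So~\eqref{eq:L} does not depend on the choice of $v$. It also shows
that $\sL f$ is locally bounded.

\begin{defn}\label{def:gen}
Let $X$ be an adapted process on $(\Omega,\cH,(\cH_t),\PP)$ with paths in $M$ and
$X_0\in M$. Put $T_K:=\inf\{t\ge0:X_t\notin K\}$. We say that $X$ \emph{has
generator $\sL$} if
\[
f(X_{t\wedge T_K})-\int_0^{t\wedge T_K}\sL f(X_s)\,\dd s
\]
is an $(\cH_t)$-martingale for every $f\in C_c^\infty(M)$ and every compact
$K\subseteq M$.
\end{defn}

By Dynkin's formula, this covers every $(\cH_t)$-Markov process, explosive or not,
whose (extended) generator is given by $\sL$ on $C_c^\infty(M)$.

\subsection{Main results}

\begin{prop}\label{prop:unique}
Let $X$ have generator $\sL$ and let $T$ be a finite stopping time. Given $\cH_T$,
the process $X_{T+\cdot}$ has the law of $\pi(U)$ under $\bR_{q(X_T)}$. In
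particular, $X$ is strong Markov and its law is determined by that of $X_0$.
\end{prop}

The notion of a strong Markov extension, which \cite{MM20} takes
from~\cite{CJ81}, involves shift operators. We use it in the following sense. A
\emph{strong Markov system} $(\Omega,\cH,\cH_t,\theta_t,X,\PP_p)$ has probabilities
$\PP_p$, measurable in $p\in M\cup\{\partial\}$, with $\PP_p(X_0=p)=1$. It has a
jointly measurable semigroup of shifts $\theta_t$ with
$X_s\circ\theta_t=X_{s+t}$ and $\theta_t^{-1}\cH_s\subseteq\cH_{s+t}$. Finally,
\begin{equation}\label{eq:sms}
\E_p[A\circ\theta_T\mid\cH_T]=\E_{X_T}[A]
\end{equation}
for all finite stopping times $T$ and all bounded $\cH$-measurable $A$, not only
functionals of $X$.

The next result is \cite[Thm.~2.14]{MM20}. Parts~(ii) and~(iii) say that the
extension is a strong Markov extension.

\begin{thm}\label{thm:main}
Let $X$ have generator $\sL$ on $(\Omega,\cH,(\cH_t),\PP)$. There exist a space
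$\widetilde\Omega=\Omega\times\WW$, a probability $\tP$ on it with first marginal
$\PP$, and a right-continuous filtration $\cG_t\supseteq\cH_t$ with the following
properties.
\begin{enumerate}[(i)]
\item There is a $(\cG_t)$-L\'evy process $Y$ with triplet $(a,\nu,b)$ such that the
maximal solution $U$ of~\eqref{eq:sde} with $U_0=q(X_0)$ satisfies $X=\pi(U)$ a.s.
In particular, $X$ and $U$ have the same lifetime.
\item Every $(\cH_t)$-martingale is a $(\cG_t)$-martingale, and $X$ is strong Markov
with respect to $(\cG_t)$.
\item The objects $\widetilde\Omega$, $(\cG_t)$, $U$ and $Y$ do not depend on $\PP$.
Suppose that $X$ belongs to a strong Markov system and has generator $\sL$ under
each $\PP_p$, $p\in M$. Then the extension, with the probabilities $\tP_p$, is a
strong Markov system for shifts of the form
$\widetilde\theta_t(\omega,w)=(\theta_t\omega,\sigma_tw)$.
\end{enumerate}
\end{thm}

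\begin{remark}
Assuming~\eqref{eq:sms} in~(iii) loses no generality, since the conclusion implies
it. If $\cH$ is generated by $X$, it follows from Proposition~\ref{prop:unique}.
The extension can also be realized with a product measure; see
Remark~\ref{rem:product}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Riemannian manifolds}
The results apply to the Levi-Civita connection of any complete Riemannian
manifold, with no condition on curvature, cut locus or moments of $\nu$. The circle
$M=\RR/2\mathbb Z$ already shows what the conditioning does. Let $Z$ be compound
Poisson with $\nu=\delta_{-1}+\delta_1+\delta_2$, so that $X$ jumps to the antipodal
point at rate $2$. Given $X$, the process $Y$ makes an independent fair choice
between $-1$ and $1$ at each jump of $X$. It also has jumps of size $2$ at the times
of an independent Poisson process.

\subsection{Lie groups}
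For the left-invariant connection on a connected Lie group, $G$ is trivial and
$\Exp(vx)=p\exp(x)$, once $\RR^d$ is identified with the Lie algebra. Up to
truncation, the random walk of Section~\ref{sec:step} then multiplies independent
copies of $\exp(Z_h)$, and $\sigma_t$ is the ordinary shift of $(U,Y)$.

\section{Proofs}\label{sec:proofs}

\subsection{The projection of a horizontal L\'evy process}

\begin{lemma}\label{lem:proj}
Under $\bR_v$, $v\in P$, the process $\xi:=\pi(U)$ has generator $\sL$. If
$\tau<\infty$, then a.s.\ $\xi$ leaves every compact subset of $M$ before $\tau$.
\end{lemma}

The second assertion shows that $U$ is also maximal in the full frame bundle.

\begin{proof}
Insert the L\'evy--It\^o decomposition of $Y$ into~\eqref{eq:sde}. For bounded
$F\in C^\infty(P)$, this shows that
\begin{equation}\label{eq:ito}
F(U_t)-\int_0^t\sL_PF(U_s)\,\dd s,\qquad\text{where }
\sL_PF(v):=\sA\bigl(x\mapsto F(\exp(H_x)v)\bigr)(0),
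\end{equation}
is a local martingale on $[0,\tau)$. The function $\sL_PF$ is locally bounded.

Let $K=\pi(K')$ with $K'\subseteq P$ compact. Choose $F\in C_c^\infty(P)$ with
$0\le F\le1$ and $F=1$ on $K'$, and let $S$ be the exit time of $U$ from $\supp F$.
For $v\in K'$ and $\delta>0$, (S1) and~\eqref{eq:ito} give
\[
\bR_v(\tau\le\delta)\le1-\bR_v[F(U_{S\wedge\delta})]\le C\delta,
\qquad C:=\sup_{\supp F}|\sL_PF|.
\]
By~\eqref{eq:equiv}, the bound $\bR_v(\tau\le\delta)\le C\delta$ extends to all
$v\in\pi^{-1}(K)$. Let $(\tau_n)$ announce $\tau$. For any $v\in P$, (S2) now gives
\[
\bR_v\bigl(\tau<\infty,\ \xi_t\in K\text{ for all }t<\tau\bigr)
\le\liminf_n\bR_v(\xi_{\tau_n}\in K,\ \tau\le\tau_n+\delta)\le C\delta.
\]
Letting $\delta\to0$ proves the second assertion. For the first, take $F=f\circ\pi$
in~\eqref{eq:ito}, so that $\sL_PF=(\sL f)\circ\pi$, and stop when $\xi$ leaves $K$.
By the second assertion the result is a local martingale on $[0,\infty)$. It is
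bounded on bounded intervals, so it is a martingale.
\end{proof}

\subsection{One step of a geodesic random walk}\label{sec:step}

Let $\jet_pf\in J_p$ be the $4$-jet of $f$ at $p$. In a chart, it is the list of
partial derivatives of order at most $4$. Give the spaces $J_p$ a smooth inner
product, as in Appendix~\ref{app}, and put $\|f\|:=\sup_p|\jet_pf|$.

Fix $\chi\in C_c^\infty(TM)$ and let $\Phi(\eta):=\Exp(\chi(\eta)\eta)$ for
$\eta\in TM$. For $v\in P$ with $\pi(v)=p$, define
\[
S_hf(p):=\E f(\Phi(vZ_h)),\qquad \sL_\chi f(p):=\sA(f\circ\Phi\circ v)(0).
\]
Since $Z$ is $G$-invariant and the truncation is made in $TM$, neither expression
depends on the choice of $v$.

\begin{lemma}\label{lem:step}
The Markov operator $S_h$ preserves $C_c^\infty(M)$. There is a constant $C$ such
that, for all $h>0$ and $f\in C_c^\infty(M)$,
\[
|S_hf-f|\le Ch\|f\|,\qquad |S_hf-f-h\sL_\chi f|\le Ch^2\|f\|,\qquad
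\|S_hf\|\le(1+Ch)\|f\|.
\]
\end{lemma}

\begin{proof}
On $\RR^d$ we have $\|\sA\varphi\|_{C^k}\le C\|\varphi\|_{C^{k+2}}$ for $k=0,2$.
Dynkin's formula, applied once and twice, gives
\begin{equation}\label{eq:dynkin}
|\E\varphi(Z_h)-\varphi(0)|\le Ch\|\varphi\|_{C^2},\qquad
|\E\varphi(Z_h)-\varphi(0)-h\sA\varphi(0)|\le Ch^2\|\varphi\|_{C^4}.
\end{equation}

Outside the projection of $\supp\chi$ to $M$, we have $S_hf=f$ and $\sL_\chi f=0$.
This projection is compact, so it suffices to consider points $p$ in a compact
subset $N$ of a single $O_\ell$. The map $\phi_x(p):=\Phi(q_\ell(p)x)$ is smooth in
$(p,x)$. On a fixed neighbourhood of $N$, the map $\phi_x$ is the identity both for
$x=0$ and for all large $|x|$. We may therefore differentiate
$S_hf=\E[f\circ\phi_{Z_h}]$ under the expectation, so $S_hf\in C_c^\infty(M)$.
Moreover, $x\mapsto f(\phi_x(p))$ has $C^4$ norm at most $C\|f\|$, uniformly in
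$p\in N$. The first two bounds follow from~\eqref{eq:dynkin}.

By the chain rule, $\jet_p(f\circ\phi_x)=\Lambda_{p,x}\,\jet_{\phi_x(p)}f$, where the
linear map $\Lambda_{p,x}\colon J_{\phi_x(p)}\to J_p$ is smooth in $(p,x)$ and does
not depend on $f$. For a unit vector $e\in J_p$, put
$\varphi(x):=|\Lambda_{p,x}^*e|^2$. This smooth function equals $1$ for $x=0$ and for
large $|x|$. By compactness, its $C^2$ norm is bounded uniformly in $p\in N$ and
$e$. The Cauchy--Schwarz inequality and~\eqref{eq:dynkin} give
\[
\langle e,\jet_pS_hf\rangle
=\E\bigl\langle\Lambda_{p,Z_h}^*e,\ \jet_{\phi_{Z_h}(p)}f\bigr\rangle
\le\|f\|\,\bigl(\E\varphi(Z_h)\bigr)^{1/2}\le(1+Ch)\|f\|.
\]
Taking the supremum over $e$ and $p$ proves the third bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unique}}

Let $X$ and $X'$ have generator $\sL$ and the same initial law. We first show that
\begin{equation}\label{eq:marg}
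\E f(X_t)=\E f(X'_t)\qquad\text{for }t>0\text{ and }f\in C_c^\infty(M)
\text{ with }0\le f\le1.
\end{equation}

\emph{An approximate solution of the backward equation.}
Fix $\eps>0$ and a compact set $K\supseteq\supp f$. Choose
$\rho_0,\rho\in C_c^\infty(M)$ with values in $[0,1]$, such that $\rho_0=1$ on $K$
and $\rho=1$ on $\supp\rho_0$. Write $D:=\supp\rho=\pi(D')$ with $D'\subseteq P$
compact. Take $r\ge1$ with $\nu(|x|>r)\le\eps$, and choose $\chi$ equal to $1$ on
$\{vx:v\in D',\,|x|\le r\}$. By~\eqref{eq:L},
\begin{equation}\label{eq:trunc}
|\sL F-\sL_\chi F|\le\eps\quad\text{on }D,\qquad
\text{for all }F\in C_c^\infty(M)\text{ with }0\le F\le1.
\end{equation}
By Lemma~\ref{lem:step}, there is $m>0$ such that $S_h\rho\le\rho+m\eps h$ for all
$h>0$. We kill the random walk at rate $c:=m(1-\rho_0)$. That is, for $0<h<1/m$ we
put
\[
f_0:=f,\qquad f_{k+1}:=(1-hc)S_hf_k.
\]
Then, with a constant $C$ independent of $h$ and $k$,
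\begin{gather}
\|f_k\|\le(1+Ch)^k\|f\|,\qquad
\Bigl|\frac{f_{k+1}-f_k}{h}-(\sL-c)f_k\Bigr|\le\eps+Ch\|f_k\|\quad\text{on }D,
\label{eq:scheme}\\
0\le f_k\le\min\{1,\rho+\eps\}.\label{eq:barrier}
\end{gather}
Indeed, \eqref{eq:scheme} follows from Lemma~\ref{lem:step} and~\eqref{eq:trunc},
because multiplication by $c$ is bounded for $\|\cdot\|$. The
bound~\eqref{eq:barrier} follows by induction. The inductive step is clear where
$\rho=1$. Elsewhere $c=m$, and
$f_{k+1}\le(1-mh)(\rho+\eps+m\eps h)\le\rho+\eps$.

Let $\alpha_k(s):=e^{-s/h}(s/h)^k/k!$ and $\psi_s:=\sum_{k\ge0}\alpha_k(s)f_k$. Then
\[
\psi_0=f,\qquad
\partial_s\psi_s=\sum_k\alpha_k(s)\frac{f_{k+1}-f_k}{h},\qquad
\sum_k\alpha_k(s)\|f_k\|\le e^{Cs}\|f\|.
\]
Fix $h$ so small that $Che^{Ct}\|f\|\le\eps$. For $0\le s\le t$ we obtain
\begin{equation}\label{eq:approx}
|\partial_s\psi_s-(\sL-c)\psi_s|\le2\eps\quad\text{on }D,\qquad
0\le\psi_s\le\rho+\eps\quad\text{on }M.
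\end{equation}

\emph{Testing against $X$.}
Put $S:=t\wedge T_D$ and $I_s:=\exp(-\int_0^sc(X_u)\,\dd u)$. Integrate by parts the
product of $f_k(X_s)$ and the finite variation process $\alpha_k(t-s)I_s$. Take
expectations using Definition~\ref{def:gen}, and sum over $k$; the series converge
uniformly by~\eqref{eq:scheme}. Together with~\eqref{eq:approx}, this gives
\[
\bigl|\E[I_S\psi_{t-S}(X_S)]-\E\psi_t(X_0)\bigr|\le2\eps t.
\]
On $\{T_D\le t\}$ we have $\rho(X_S)=0$, so $I_S\psi_{t-S}(X_S)\in[0,\eps]$. On
$\{t<T_D\}$ this variable equals $I_tf(X_t)$. Here $I_t\le1$, with equality if
$t<T_K$. Hence
\[
\E[f(X_t);\,t<T_K]-2\eps t\ \le\ \E\psi_t(X_0)\ \le\ \E f(X_t)+\eps+2\eps t.
\]
The same inequalities hold for $X'$, with the same middle term. Letting $\eps\to0$
gives $\E[f(X_t);\,t<T_K]\le\E f(X'_t)$. Letting $K$ exhaust $M$ gives
$\E f(X_t)\le\E f(X'_t)$, and~\eqref{eq:marg} follows by symmetry.

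\emph{Conclusion.}
Let $T$ be a finite stopping time, and let $\Gamma\in\cH_T$ be a subset of
$\{X_T\in M\}$ of positive probability. By optional stopping and bounded
convergence along compact sets exhausting $M$, the process $X_{T+\cdot}$ has
generator $\sL$ under $\PP(\,\cdot\mid\Gamma)$. By Lemma~\ref{lem:proj}, so does
$\xi$ under $\int\bR_{q(p)}\,\PP(X_T\in\dd p\mid\Gamma)$. Thus~\eqref{eq:marg} gives
\[
\E[f(X_{T+t})\mid\cH_T]=\bR_{q(X_T)}[f(\xi_t)],
\]
an identity that is trivial on $\{X_T=\partial\}$. It extends to bounded Borel $f$
by a monotone class argument, and it applies to $\xi$ as well as to $X$. Iterating
it identifies the conditional finite-dimensional distributions of $X_{T+\cdot}$
with those of $\xi$ under $\bR_{q(X_T)}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i) and (ii)}

Consider pairs $w=(U,Y)$, where $U$ is a path in $P$ and $Y$ is a c\`adl\`ag
function from $[0,\infty)$ to $\RR^d$ with $Y_0=0$. Write $\xi=\pi(U)$. Let $\WW$ be
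the set of pairs with $U_0=q(\xi_0)$, and let $\cW_t$ be generated by the coordinates
up to time $t$. Both $\WW$ and the space of paths in $M$ are standard Borel spaces.

Disintegrate $\bR_{q(p)}$ with respect to $\xi$, measurably in
$p$~\cite[Ch.~1]{Kal17}, and substitute for $p$ the starting point of the
conditioning path. This gives a single probability kernel $Q$ such that
$Q(\xi,\cdot)$ is the conditional law of $w$ given $\xi$ under every $\bR_{q(p)}$,
$p\in M\cup\{\partial\}$. Define
\[
\tP(\dd\omega,\dd w):=\PP(\dd\omega)\,Q(X(\omega),\dd w),\qquad
\cG_t:=\bigcap_{s>t}\cH_s\otimes\cW_s.
\]
Let $\bR:=\int\bR_{q(p)}\,\PP(X_0\in\dd p)$. By Proposition~\ref{prop:unique}, $X$ has
the law of $\xi$ under $\bR$. So $(X,w)$ under $\tP$ has the law of $(\xi,w)$ under
$\bR$. In particular, $(U,Y)$ has law $\bR$, and $X=\pi(U)$ a.s.

Let $A$ and $B$ be bounded and measurable with respect to $\cH_t$ and $\cW_t$,
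respectively. The process $X$ is Markov for $(\cH_t)$, and $\xi$ is Markov for
$(\cW_t)$. Hence $\E[A\mid X]=\alpha(X)$ and $\bR[B\mid\xi]=\beta(\xi)$, where $\alpha$
and $\beta$ depend only on the path up to time $t$. For bounded measurable $F$ we
obtain
\[
\tE[AB\,F(Y_{t+\cdot}-Y_t)]=\bR[\alpha(\xi)B\,F(Y_{t+\cdot}-Y_t)]
=\tE[AB]\ \E F(Z).
\]
Thus $Y_{t+\cdot}-Y_t$ is independent of $\cH_t\otimes\cW_t$ for every $t$, and by
right-continuity $Y$ is a $(\cG_t)$-L\'evy process. The stochastic integrals
in~\eqref{eq:sde} are limits in probability of Riemann sums, so $U$ remains the
maximal solution in this filtration. This proves~(i).

Similarly, $\tE[AB\mid\cH]=A\beta(X)$ is $\cH_t$-measurable. By a monotone class
argument and the right-continuity of $(\cH_t)$,
\begin{equation}\label{eq:immersion}
\tP(\Gamma\mid\cH)\text{ has an $\cH_t$-measurable version for every }
\Gamma\in\cG_t.
\end{equation}
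It follows that $(\cH_t)$-martingales are $(\cG_t)$-martingales. So $X$ has generator
$\sL$ with respect to $(\cG_t)$, and Proposition~\ref{prop:unique} completes the proof
of~(ii). \qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

In the construction above, only $\tP$ depends on $\PP$.

\emph{The shifts.}
Let $g\in G$ act on a pair up to the lifetime $\tau$ of $U$:
\[
(U,Y)\cdot g:=\bigl(Ug,\ g^{-1}Y_{\cdot\wedge\tau}+Y-Y_{\cdot\wedge\tau}\bigr).
\]
This action carries $\bR_v$ to $\bR_{vg}$. That follows from~\eqref{eq:equiv},
because the increments of $Y$ after $\tau$ are independent of the past and have a
$G$-invariant law. Let $\sigma_tw$ be the unique element of $\WW$ in the orbit of
$(U_{t+\cdot},Y_{t+\cdot}-Y_t)$. The action commutes with this time shift, so
$\sigma_s\sigma_t=\sigma_{s+t}$. Also, $\sigma_tw$ is jointly measurable and
$\sigma_t^{-1}\cW_s\subseteq\cW_{s+t}$. It remains to verify~\eqref{eq:sms} for
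$\widetilde\theta_t=(\theta_t,\sigma_t)$.

Fix $p$, which we drop from the notation, and a finite $(\cG_t)$-stopping time $T$.
For bounded measurable $A$ on $\Omega$ and $F$ on $\WW$, we claim that
\begin{align}
\tE[A\circ\theta_T\mid\cG_T]&=\E_{X_T}[A],\label{eq:first}\\
\tE[F\circ\sigma_T\mid\cG_T\vee\cH]&=QF(X_{T+\cdot}).\label{eq:second}
\end{align}
Apply~\eqref{eq:second}, and then~\eqref{eq:first} with $A\cdot QF(X)$ in place of
$A$. This gives
\[
\tE\bigl[(AF)\circ\widetilde\theta_T\bigm|\cG_T\bigr]
=\E_{X_T}[A\cdot QF(X)]=\tE_{X_T}[AF],
\]
and~(iii) follows by a monotone class argument.

\emph{Proof of~\eqref{eq:first}.}
Let $\Gamma\in\cG_T$, and compute $\kappa_t:=\tP(\Gamma\cap\{T\le t\}\mid\cH)$ using
the kernel $Q$. This process is increasing and right-continuous, and it is adapted
up to null sets by~\eqref{eq:immersion}. So each $L_r:=\inf\{t:\kappa_t>r\}$ is
a.s.\ equal to an $(\cH_t)$-stopping time. For $N_t:=A\circ\theta_t-\E_{X_t}[A]$,
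property~\eqref{eq:sms} gives
\[
\tE[N_T;\Gamma]=\E\int_{[0,\infty)}N_t\,\dd\kappa_t
=\int_0^1\E[N_{L_r};\,L_r<\infty]\,\dd r=0.
\]

\emph{Proof of~\eqref{eq:second}.}
By (S2) and the action of $G$, the conditional law of $\sigma_Tw$ given $\cG_T$ is
$\bR_{q(X_T)}$. Let $\cK$ be generated by $\cG_T$ and $X$, or equivalently by
$\cG_T$ and $X_{T+\cdot}$. Since $X_{T+\cdot}=\xi(\sigma_Tw)$ a.s., the definition of
$Q$ gives
\begin{equation}\label{eq:third}
\tE[F\circ\sigma_T\mid\cK]=QF(X_{T+\cdot}).
\end{equation}
It remains to show that $\sigma_Tw$ and $\cH$ are conditionally independent given
$\cK$.

By construction, $w$ and $\cH$ are conditionally independent given $X$.
So~\eqref{eq:third} at a constant time $t$ yields
$\tE[F\circ\sigma_t\mid\cH\otimes\cW_t]=QF(X_{t+\cdot})$. Let
$T_n:=2^{-n}(\lfloor2^nT\rfloor+1)$. For $\Gamma\in\cG_T$, the event
$\Gamma\cap\{T_n=t\}$ lies in $\cH\otimes\cW_t$. Summing over the values of $T_n$
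gives
\[
\tE[F\circ\sigma_{T_n}\mid\cG_T\vee\cH]=QF(X_{T_n+\cdot}).
\]
The right-hand side is $\cK$-measurable, so $\sigma_{T_n}w$ and $\cH$ are
conditionally independent given $\cK$.

As $q$ need not be continuous, we change the initial frame before passing to the
limit. If $X_T\in M$ and $X_{T_n}\in O_\ell$, where $\ell=\ell(X_T)$, let $w_n$ be the
element of the orbit of $\sigma_{T_n}w$ that starts at $q_\ell(X_{T_n})$. Otherwise
let $w_n:=\sigma_{T_n}w$. Since $w_n$ is a measurable function of
$(X_T,\sigma_{T_n}w)$, it too is conditionally independent of $\cH$ given $\cK$. By
the right-continuity of $(U,Y)$ and the continuity of $q_\ell$, a.s.\
$w_n\to\sigma_Tw$ at every time. Testing with bounded continuous functions of
finitely many coordinates, we see that the conditional independence passes to the
limit. \qed

\begin{remark}\label{rem:product}
To obtain a product extension, append to $w$ an independent real Brownian motion on
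which $G$ acts trivially. The proof is unchanged, and every $Q(\gamma,\cdot)$ becomes
atomless. For an atomless probability kernel between standard Borel spaces,
Mauldin~\cite{Mau79} provides a Borel isomorphism
$(\gamma,r)\mapsto(\gamma,\Psi_\gamma(r))$, $r\in[0,1]$, such that $\Psi_\gamma$
carries Lebesgue measure to $Q(\gamma,\cdot)$. Transport the filtration and the
shifts by the bijection $(\omega,r)\mapsto(\omega,\Psi_{X(\omega)}(r))$. This realizes
the extension on $\Omega\times[0,1]$, with $\tP_p=\PP_p\otimes\mathrm{Leb}$ for
all~$p$.
\end{remark}

\appendix
\section{Jets}\label{app}

Two functions have the same \emph{$4$-jet} at $p$ if their partial derivatives of
order at most $4$ agree at $p$ in one chart, and hence in every chart. The jets at
$p$ form a finite-dimensional vector space $J_p$, and these spaces form a smooth
vector bundle over $M$. Choose a smooth partition of unity $(\lambda_n)$ subordinate
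to a family of charts, and put
\[
|\jet_pf|^2:=\sum_n\lambda_n(p)\sum_{|\beta|\le4}|\partial^\beta_{(n)}f(p)|^2,
\]
where $\partial_{(n)}$ denotes differentiation in the $n$th chart. This defines a
smooth inner product. The norm $\|f\|=\sup_p|\jet_pf|$ dominates $\sup|f|$. On a
compact subset of any chart, $|\jet_pf|$ is comparable to the largest partial
derivative of $f$ at $p$ of order at most $4$. By the Leibniz rule, multiplication
by a function in $C_c^\infty(M)$ is bounded for $\|\cdot\|$.

For a smooth map $\phi$, the chain rule expresses $\jet_p(f\circ\phi)$ as a linear
function of $\jet_{\phi(p)}f$. In charts, its coefficients are polynomials in the
derivatives of $\phi$ at $p$. They therefore depend smoothly on $p$ and on any
parameter on which $\phi$ depends smoothly. If $\phi$ is the identity near $p$, this
linear map is the identity.

\end{document}
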